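\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Fb}{\overline{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PF}{P_{\mathcal{F}}}
\newcommand{\EF}{E_{\mathcal{F}}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{Necessary and sufficient conditions for regular variation\\ of linear recursions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the solution, built on a weighted branching tree, of the equation
$$R\stackrel{\mathcal{D}}{=}\sum_{i=1}^N C_iR_i+Q,$$
where $Q$ and the weights $C_i$ are real and $(Q,N,C_1,C_2,\dots)$ is arbitrarily dependent. For every $\alpha>0$ with $E[\sum_i|C_i|^\alpha]<1$ we show that $R$ is regularly varying with index $-\alpha$ if and only if a comparison variable $Y$ is, and we find the ratio of their tails. The variable $Y$ is $Q$ for $\alpha<1$, it is $Q+E[R]\sum_iC_i$ for $1<\alpha<2$, and it contains a Gaussian term for $\alpha\ge2$. The customary moment of order $\alpha+\epsilon$ on the weights is replaced by the conclusion of Breiman's lemma. When $\alpha>1$ and $Q$ and the weights are nonnegative, we prove that this condition is necessary, and we also characterize regular variation in the critical case $E[\sum_iC_i^\alpha]=1$.
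\end{abstract}

\section{Introduction}

This paper asks when the solution of the stochastic fixed point equation
\begin{equation}\label{eq:main}
R\stackrel{\mathcal{D}}{=}\sum_{i=1}^N C_iR_i+Q
\end{equation}
has a regularly varying tail. Here $N\in\{0,1,\dots\}\cup\{\infty\}$, the variables $Q,C_1,C_2,\dots$ are real, and the $R_i$ are i.i.d.\ copies of $R$, independent of $(Q,N,C_1,C_2,\dots)$. In models of PageRank, $R$ is the score of a typical page and $N$ is its in-degree, and tail estimates for \eqref{eq:main} explain why the two follow the same power law \cite{JO10,VL10,O21}. With $C_i\equiv1$ the equation describes the total progeny of a branching process and the busy period of a queue \cite{AF18}. We write $Z_N=\sum_{i}C_i$, $\rho_s=E[\sum_{i}|C_i|^s]$ and $\rho=\rho_1$, and $\RV_{-\alpha}$ denotes the functions that are regularly varying with index $-\alpha$.

Our starting point is the work of Olvera-Cravioto \cite{O12}, who took $C_i\geq0$, $\alpha>1$ and $\rho\vee\rho_\alpha<1$, and treated two regimes. If $P(Z_N>x)\in\RV_{-\alpha}$, $E[Q]>0$ and $E[|Q|^{\alpha+\epsilon}]+\rho_{\alpha+\epsilon}<\infty$, then
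\begin{equation}\label{eq:old}
P(R>x)\sim\frac{(E[Q])^\alpha}{(1-\rho)^\alpha(1-\rho_\alpha)}\,P(Z_N>x),\qquad x\to\infty.
\end{equation}
If instead $P(Q>x)\in\RV_{-\alpha}$, $E[|Q|^s]<\infty$ for all $s<\alpha$ and $E[Z_N^{\alpha+\epsilon}]<\infty$, then $P(R>x)\sim P(Q>x)/(1-\rho_\alpha)$. These are Theorems 3.4 and 4.4 of \cite{O12}.

More is known in special cases. Volkovich and Litvak \cite{VL10} allow $Q$ and $N$ to have comparable tails when the weights are i.i.d.\ and independent of $(Q,N)$. For $C_i\equiv1$ and $Q\geq0$, Asmussen and Foss \cite{AF18} showed that $P(R>x)\sim P(Q+E[R]N>x)/(1-E[N])$ if $Q+cN$ is intermediate regularly varying for all $c$ near $E[R]$. Converse statements were proved by Grey \cite{Grey94} for $N\equiv1$, and by Liang and Liu \cite{LL20} for nonnegative solutions of the homogeneous equation ($Q\equiv0$). For $N\equiv1$, Denisov and Zwart \cite{DZ07} relaxed the condition $\rho_{\alpha+\epsilon}<\infty$. In the critical case $\rho_\alpha=1$, the theorem of Kesten and Goldie \cite{Kesten73,Goldie91} was extended to trees by Jelenkovi\'c and Olvera-Cravioto \cite{JO12}, under finite $\alpha$th moments for $Q$ and $Z_N$. Damek and Ko{\l}odziejek \cite{DK20} treated $N\equiv1$ with $Q$ regularly varying and $E[|Q|^\alpha]=\infty$.

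We give a criterion that is both necessary and sufficient for general weights. Let $m$ and $\sigma^2$ be the mean and the variance of $R$, both of which are explicit, let $G$ be an independent standard normal variable, and set
\begin{equation}\label{eq:Y}
Y=\begin{cases}
Q, & 0<\alpha<1,\\
Q+mZ_N, & 1<\alpha<2,\\
Q+mZ_N+\sigma\big(\sum_iC_i^2\big)^{1/2}G, & \alpha\geq2.
\end{cases}
\end{equation}
Our main result, Theorem \ref{T.Main}, states that for $\Fb\in\RV_{-\alpha}$ and $\rho_\alpha<1$,
$$P(|R|>x)\sim\frac{\Fb(x)}{1-\rho_\alpha}\qquad\text{if and only if}\qquad P(|Y|>x)\sim\Fb(x),$$
and it identifies the two tails separately. Apart from conditions ensuring that $R$ and $Y$ are defined, its only hypothesis is
\begin{equation}\label{eq:Breiman}
E\Big[\sum_i\Fb(x/|C_i|)\Big]\sim\rho_\alpha\Fb(x),\qquad x\to\infty,
\end{equation}
which we call \emph{Breiman's condition}. It is automatic if $\Fb(x)\sim cx^{-\alpha}$. The Gaussian term in \eqref{eq:Y} cannot be omitted. For example, it can determine the tail when $E[Q]=0$, where \eqref{eq:old} does not apply. Theorem \ref{T.OneTail} is a version for the right tail alone, and it contains both theorems of \cite{O12}. Theorem \ref{T.Boundary} covers the remaining cases, namely $\alpha=1$, and $\alpha=2$ with $\sigma=\infty$.

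When $\alpha>1$ and $Q,C_i\geq0$ we go further. Theorem \ref{T.Necessity} shows that \eqref{eq:Breiman} is necessary for the conclusion. Theorem \ref{T.Critical} shows that if $\rho_\alpha=1$, then $P(R>x)\in\RV_{-\alpha}$ exactly when the truncated $\alpha$th moment of $Q+mZ_N$ is slowly varying. We have not proved these two results for signed data or for $\alpha\le1$. We also note that for $\alpha=1$ and general signed data our comparison variable involves truncated means of $R$, and that the intermediate regularly varying tails of \cite{AF18} are not considered here.

Instead of estimating the generations of the tree one by one as in \cite{O12}, we condition on the vector at the root. Then $R$ is a sum of independent terms. Such a sum can be large because one term is large, or because the location or the spread of its bulk is large, and $Y$ accounts for the second possibility. The resulting inequalities can be solved for the tail of either $R$ or $Y$.

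Section \ref{S.Tree} recalls the construction of $R$ and collects consequences of \eqref{eq:Breiman}. Section \ref{S.Sub} treats $\rho_\alpha<1$, and Section \ref{S.Pos} treats nonnegative data. The longer proofs are in Section \ref{S.Proofs}, and an inequality for sums of independent variables is in the Appendix.

\section{The solution on the tree}\label{S.Tree}

Put $C_i=0$ for $i>N$. To each finite word ${\bf i}$ in the positive integers attach an independent copy $(Q_{\bf i},C_{({\bf i},1)},C_{({\bf i},2)},\dots)$ of $(Q,C_1,C_2,\dots)$, the original vector being attached to the empty word. Let $\Pi_\emptyset=1$ and $\Pi_{({\bf i},j)}=\Pi_{\bf i}C_{({\bf i},j)}$, so that $E[\sum_{|{\bf i}|=n}|\Pi_{\bf i}|^s]=\rho_s^n$. As in \cite{O12}, we assume that
\begin{equation}\label{eq:beta}
E[|Q|^\beta]<\infty\quad\text{and}\quad\rho_\beta<1\qquad\text{for some }0<\beta\leq1.
\end{equation}
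By subadditivity the series
\begin{equation}\label{eq:R}
R=\sum_{\bf i}\Pi_{\bf i}Q_{\bf i}
\end{equation}
then converges absolutely a.s., and $E[|R|^\beta]<\infty$. Moreover $R=Q+\sum_iC_iR_i$ a.s., where the $R_i$ are i.i.d.\ copies of $R$ that are independent of $\cF=\sigma(Q,C_1,C_2,\dots)$.

\medskip
{\bf Notation:} $\PF$ and $\EF$ denote conditioning on $\cF$. We write $\|C\|_s=(\sum_i|C_i|^s)^{1/s}$, $\|C\|_\infty=\sup_i|C_i|$ and $\rho_\alpha^\pm=E[\sum_i(C_i^\pm)^\alpha]$. Terms with $C_i=0$ are omitted from all sums. The letter $K$ stands for a finite constant that may change from line to line. Potter's bounds, Karamata's theorem and the monotone density theorem are used as stated in \cite[Chapter 1]{BGT}.

\subsection{Moments of $R$}

If $E[|Q|]<\infty$ and $\rho<1$, we set
$$m=E[R]=\frac{E[Q]}{1-E[Z_N]},\qquad D=\EF[R]=Q+mZ_N,\qquad\sigma^2=\Var(R)\leq\infty.$$

\begin{lem}\label{L.Moments}
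Let $E[|Q|]<\infty$ and $\rho\vee\rho_s<1$, where $s>1$.
\begin{enumerate}
\item[(a)] If $s\le2$ and $E[|D|^s]<\infty$, then $E[|R|^s]<\infty$.
\item[(b)] If $s=2$, then $\sigma^2=\Var(D)/(1-\rho_2)$.
\item[(c)] If $E[|Q|^s]+E[\|C\|_1^s]<\infty$, then $E[|R|^s]<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Telescoping gives $R-m=\sum_{\bf i}\Pi_{\bf i}(D_{\bf i}-m)$, where $D_{\bf i}$ is the copy of $D$ at ${\bf i}$. If the words are listed with ancestors first, the terms are martingale differences. The von Bahr--Esseen inequality \cite{vBE65} yields $E[|R-m|^s]\leq2E[|D-m|^s]/(1-\rho_s)$, which is (a). Part (b) follows from (a) and $\sigma^2=\Var(D)+\rho_2\sigma^2$. Part (c) is Lemma 2.3 of \cite{O12}, applied to $|Q|$ and $|C_i|$.
\end{proof}

\subsection{Breiman's condition}

From now on $\Fb\in\RV_{-\alpha}$, $\alpha>0$, is the tail of some distribution on $[0,\infty)$. Potter's bounds give, for each $\epsilon>0$,
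\begin{equation}\label{eq:Potter}
\Fb(x/c)\leq K(c^{\alpha-\epsilon}+c^{\alpha+\epsilon})\Fb(x),\qquad x\geq1,\ c>0.
\end{equation}
By dominated convergence, \eqref{eq:Breiman} holds whenever $\rho_{\alpha-\epsilon}+\rho_{\alpha+\epsilon}<\infty$. If $\Fb(x)\sim cx^{-\alpha}$, then \eqref{eq:Potter} holds with $\epsilon=0$, and $\rho_\alpha<\infty$ suffices. We use \eqref{eq:Breiman} only through the uniform integrability that it implies.

\begin{lem}\label{L.UI}
Suppose that $\rho_\alpha<\infty$ and \eqref{eq:Breiman} holds. Then, as $x\to\infty$,
\begin{enumerate}
\item[(a)] $E\big[\sum_i\big|\Fb(x/|C_i|)/\Fb(x)-|C_i|^\alpha\big|\big]\to0$;
\item[(b)] $E[\sum_i\Fb(x/|C_i|);\mathcal{E}_x]=o(\Fb(x))$ for any events with $P(\mathcal{E}_x)\to0$;
\item[(c)] $P(\|C\|_\infty>x)=o(\Fb(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Scheff\'e's lemma for the product of $P$ and counting measure, and (b) follows from it. For (c), apply (b) to $\mathcal{E}_x=\{\|C\|_\infty>x\}$, on which the sum is at least $\Fb(1)$.
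\end{proof}

\section{The case when $\rho_\alpha<1$}\label{S.Sub}

Throughout this section we assume that
\begin{equation}\label{eq:standing}
\text{\eqref{eq:beta} holds with }\beta\leq\alpha,\qquad\rho_\alpha<1,\qquad\text{and \eqref{eq:Breiman} holds.}
\end{equation}
By convexity, $\rho_s<1$ for $\beta\leq s\leq\alpha$.

\subsection{Comparison with a conditionally Gaussian variable}

Let $Y=A+BG$, where $A$ and $B\geq0$ are $\cF$-measurable and $G$ is standard normal and independent of the tree. We treat two settings together. In the \emph{two-sided} setting we put $u^*=|u|$. In the \emph{one-sided} setting we put $u^*=u$, and we assume that $C_i\geq0$ and $P(B>x)=O(\Fb(x))$.

Let $d_x$ be the L\'evy distance between the conditional laws of $R/x$ and $Y/x$. That is, $d_x$ is the infimum of those $\eta>0$ for which
$$\PF(Y>y+\eta x)-\eta\leq\PF(R>y)\leq\PF(Y>y-\eta x)+\eta\qquad\text{for all }y\in\mathbb{R}.$$
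The first lemma describes one iteration of the recursion. It is proved in Section \ref{SS.OneStep}.

\begin{lem}\label{L.OneStep}
Fix $0<\delta,\eta<1/8$. There is an $\epsilon>0$ such that, for $0<\eta'<\eta/4$, $x>0$ and $h=\delta x$,
\begin{align}
P(R>x)&\leq P(Y>x-h)+\sum_iP(C_iR_i>x-6h)+2\eta P(R>h)+e(x),\label{eq:upper}\\
P(R>x)&\geq P(Y>x+h)+(1-3\eta)\sum_iP(C_iR_i>x+3h,\,\mathcal{H}_x)-\eta P(Y>h)-e(x).\label{eq:lower}
\end{align}
Here $\mathcal{H}_x\in\cF$ satisfies $P(\mathcal{H}_x)\to1$ as $x\to\infty$, and
$$e(x)=\eta'\{P(A>2h)+P(B>\epsilon h)\}+P(d_h>\eta')+P(\|C\|_\infty>\epsilon h).$$
\end{lem}

To use the lemma we want $P(d_x>\eta)=o(\Fb(x))$. In some cases this can be checked only after the tail of $R$ has been bounded, so we ask for a little less. Take $\gamma\in[\beta,\alpha]$ with $E[|R|^\gamma]<\infty$, and for $0<\theta\leq1$ let
$$w_\theta(x)=\Fb(x)+\theta x^{-\gamma},\qquad M_\theta=\sup_{x>0}\frac{P(R^*>x)}{w_\theta(x)}.$$
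By Markov's inequality, $M_\theta<\infty$. We call $Y$ \emph{admissible} if, for some such $\gamma$ and every $\eta>0$,
\begin{equation}\label{eq:admissible}
P(d_x>\eta)\leq o(1)\,(1+M_\theta)\,w_\theta(x)\qquad\text{as }x\to\infty,\text{ uniformly in }\theta.
\end{equation}
Certainly $Y$ is admissible if $P(d_x>\eta)=o(\Fb(x))$ for all $\eta$. The converse holds when $P(R^*>x)=O(\Fb(x))$, as one sees by letting $\theta\downarrow0$. The following bound is proved in Section \ref{SS.Bound}.

\begin{prop}\label{P.Bound}
Let $Y$ be admissible. Then $P(R^*>x)=O(\Fb(x))$ if and only if $P(Y^*>x)=O(\Fb(x))$. In that case $P(A^*>x)+P(B>x)=O(\Fb(x))$.
\end{prop}

With the bound in hand, the inequalities of Lemma \ref{L.OneStep} can be solved in either direction. All limits below are understood to be finite.

\begin{prop}\label{P.Compare}
Let $Y$ be admissible.
\begin{enumerate}
\item[(a)] $P(R^*>x)/\Fb(x)\to r$ if and only if $P(Y^*>x)/\Fb(x)\to(1-\rho_\alpha)r$.
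\item[(b)] In the two-sided setting, the limits $r_\pm=\lim P(\pm R>x)/\Fb(x)$ both exist if and only if the limits $y_\pm=\lim P(\pm Y>x)/\Fb(x)$ both exist. Then
\begin{equation}\label{eq:constants}
r_++r_-=\frac{y_++y_-}{1-\rho_\alpha},\qquad r_+-r_-=\frac{y_+-y_-}{1-\rho_\alpha^++\rho_\alpha^-}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that one side of either equivalence holds. Then all the bounds of Proposition \ref{P.Bound} hold, and $P(d_x>\eta')=o(\Fb(x))$. Hence $\limsup e(x)/\Fb(x)\leq K\eta'$, where $K$ does not depend on $\eta'$. By Lemma \ref{L.UI}(b), removing $\mathcal{H}_x$ from \eqref{eq:lower} costs $o(\Fb(x))$. Put $\Theta(x)=\sum_iP(C_iR_i>x)$, which is $O(\Fb(x))$. Letting $\eta'\downarrow0$ and then $\eta\downarrow0$ gives, for each $\delta<1/8$,
\begin{align*}
P(R>x)&\leq P(Y>(1-\delta)x)+\Theta((1-6\delta)x)+o(\Fb(x)),\\
P(R>x)&\geq P(Y>(1+\delta)x)+\Theta((1+3\delta)x)-o(\Fb(x)).
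\end{align*}
In the two-sided setting the same holds for $-R$ and $-Y$, as we see by replacing $Q$ with $-Q$.

For (a), add these inequalities for the two signs if the setting is two-sided. Let $\underline r,\overline r$ be the lower and upper limits of $P(R^*>x)/\Fb(x)$, and define $\underline y,\overline y$ likewise. By Lemma \ref{L.UI}(a) and Fatou's lemma, all limit points of $\sum_iP((C_iR_i)^*>x)/\Fb(x)$ lie in $[\rho_\alpha\underline r,\rho_\alpha\overline r]$. Letting $\delta\downarrow0$, we obtain
\begin{equation}\label{eq:four}
\underline y+\rho_\alpha\underline r\leq\underline r,\qquad\overline r\leq\overline y+\rho_\alpha\overline r,\qquad
\overline y+\rho_\alpha\underline r\leq\overline r,\qquad\underline r\leq\underline y+\rho_\alpha\overline r.
\end{equation}
If $\underline y=\overline y$, the first two inequalities give (a). If $\underline r=\overline r$, the last two do.

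For (b), keep the two signs separate. Then \eqref{eq:four} holds componentwise for vectors indexed by $\pm$, with $\rho_\alpha$ replaced by the matrix
$$\begin{pmatrix}\rho_\alpha^+&\rho_\alpha^-\\ \rho_\alpha^-&\rho_\alpha^+\end{pmatrix}.$$
This matrix is nonnegative and has spectral radius $\rho_\alpha<1$, so the same argument applies. It gives $r_\pm=y_\pm+\rho_\alpha^+r_\pm+\rho_\alpha^-r_\mp$, which is \eqref{eq:constants}.
\end{proof}

\subsection{The tails of $R$}

The next three theorems follow from Proposition \ref{P.Compare} once $Y$ is shown to be admissible. This is done in Sections \ref{SS.Adm} and \ref{SS.Boundary}. We begin with the main result.

\begin{thm}\label{T.Main}
Assume \eqref{eq:standing} with $\alpha\neq1$. Assume also that $E[|Q|]<\infty$ if $\alpha>1$, and that $\sigma<\infty$ if $\alpha\geq2$. Let $Y$ be given by \eqref{eq:Y}. Then, for $0\leq r<\infty$,
$$\frac{P(|R|>x)}{\Fb(x)}\to r\qquad\text{if and only if}\qquad\frac{P(|Y|>x)}{\Fb(x)}\to(1-\rho_\alpha)r.$$
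Moreover, the limits $r_\pm=\lim P(\pm R>x)/\Fb(x)$ exist if and only if the limits $y_\pm=\lim P(\pm Y>x)/\Fb(x)$ exist, and they are related by \eqref{eq:constants}.
\end{thm}

{\sc Remarks:} (i) The condition $E[|Q|]<\infty$ for $\alpha>1$, and the condition $\sigma<\infty$ for $\alpha>2$, both follow from $P(|R|>x)=O(\Fb(x))$, so they are necessary. Nothing is assumed about the separate tails of $Q$ and $Z_N$, which may cancel in $Y$.

(ii) Let $\alpha>2$, $E[Q]=0$, $\Fb(x)=P(\|C\|_2>x)$ and $P(|Q|>x)=o(\Fb(x))$. Then $\sigma^2=E[Q^2]/(1-\rho_2)$, and for $\sigma>0$ the theorem gives
$$P(R>x)\sim P(R<-x)\sim\frac{\sigma^\alpha E[|G|^\alpha]}{2(1-\rho_\alpha)}\,P\Big(\sum_iC_i^2>x^2\Big).$$
For instance, take small constant weights, a bounded centered $Q\not\equiv0$, and $P(N>x)\in\RV_{-a}$ with $a>1$. Then $R$ has index $-2a$, although $Q+mZ_N=Q$ is bounded.

\medskip
If the left tail of $Q$ is heavier than $\Fb$, Theorem \ref{T.Main} gives no information. The next result requires only one moment of that tail.

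\begin{thm}\label{T.OneTail}
Assume \eqref{eq:standing}. Suppose that for some $s\in[\beta,\alpha\wedge2]$ we have $E[|R|^s]<\infty$ and $P(\|C\|_s>x)=O(\Fb(x))$. Let $Y=Q$ if $s<1$, $Y=D$ if $1\leq s<2$, and $Y=D+\sigma\|C\|_2G$ if $s=2$. Then the conclusions of Theorem \ref{T.Main} hold. If in addition $C_i\geq0$, then
$$\frac{P(R>x)}{\Fb(x)}\to r\qquad\text{if and only if}\qquad\frac{P(Y>x)}{\Fb(x)}\to(1-\rho_\alpha)r.$$
\end{thm}

{\sc Remark:} Take $C_i\geq0$ and $s=1$. The additional hypotheses are then $E[|Q|]<\infty$ and $P(Z_N>x)=O(\Fb(x))$, and $Y=Q+mZ_N$. The choices $\Fb(x)=P(Z_N>x)$ and $\Fb(x)=P(Q>x)$ recover Theorems 3.4 and 4.4 of \cite{O12}. The choice $C_i\equiv1$, $Q\ge0$ recovers the regularly varying case of \cite[Theorem 1(ii)]{AF18}, with a hypothesis on $Q+cN$ only at $c=m$.

\medskip
At $\alpha=1$ and $\alpha=2$ the mean, respectively the variance, may just fail to exist. It must then be replaced by a truncated moment.

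\begin{thm}\label{T.Boundary}
Assume \eqref{eq:standing}. The conclusions of Theorem \ref{T.Main} hold in each of the following cases, provided that in (a) and (b) we consider only limits with $r>0$, respectively $r_++r_->0$ and $y_++y_->0$.
\begin{enumerate}
\item[(a)] $\alpha=2$, $E[|Q|]<\infty$, $\sigma=\infty$, and $Y=D+TG$.
\item[(b)] $\alpha=1$, $Q,C_i\geq0$, $E[Q]=\infty$, and $Y=Q+T$.
\item[(c)] $\alpha=1$ and $Y=Q+\sum_i\EF[C_iR_i;|C_iR_i|\leq\tau]$, where $\tau=\inf\{t>0:\sum_i\PF(|C_iR_i|>t)\leq1\}$.
\end{enumerate}
Here, with $\zeta=D-m$ in (a) and $\zeta=Q$ in (b),
$$T=\inf\Big\{t>0:\sum_i|C_i|^\alpha v(t/|C_i|)\leq t^\alpha\Big\},\qquad v(t)=\frac{E[|\zeta|^\alpha\wedge t^\alpha]}{1-\rho_\alpha}.$$
\end{thm}

{\sc Remark:} The term $T$ cannot be dropped, even for constant weights. Let $Q$ be independent of $N$, with $P(|Q|>x)=x^{-\alpha}$ for $x\geq1$, where $Q\geq0$ if $\alpha=1$ and $Q$ is symmetric if $\alpha=2$. Let $P(N=n_j)=1/(j^2n_j)$ for $n_j=\lceil e^{j^3}\rceil$, $j\geq1$, with the remaining mass at $0$. Take $C_i=c<1/E[N]$ for $i\le N$, and put $x_j=(c/2)(n_j\log n_j)^{1/\alpha}$. Given $N=n_j$, the sum $c\sum_{i\leq N}Q_i$ exceeds $x_j$ with probability bounded away from zero, by the classical limit theorems. The remainder of \eqref{eq:R} is nonnegative, respectively conditionally symmetric. Therefore $x_j^\alpha P(R>x_j)\geq j/K\to\infty$.

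\section{The case when $Q$ and the weights are nonnegative}\label{S.Pos}

In this section $Q,C_i\geq0$, $P(Q>0)>0$ and $\alpha>1$. Except in Corollary \ref{C.Class}, we assume that $E[Q]<\infty$ and $\rho<1$, so that $0<m<\infty$. We work with the integrated tail $I(x)=E[(R-x)^+]$. Recall that $P(R>x)\in\RV_{-\alpha}$ if and only if $I\in\RV_{1-\alpha}$, and that then $I(x)\sim xP(R>x)/(\alpha-1)$. Set
$$J_x=\sum_iC_iI(x/C_i),\qquad\psi(x)=E\Big[\Big(Q+\sum_i(C_iR_i\wedge x)-x\Big)^+\Big].$$

\begin{lem}\label{L.Identity}
For $x>0$ we have $I(x)=\psi(x)+E[J_x]$ and $\psi(x)\geq E[(D-J_x-x)^+]$. Moreover $\psi(x)/x$ is nonincreasing.
\end{lem}

\begin{proof}
By considering whether or not some $C_iR_i$ exceeds $x$, one checks that
\begin{equation}\label{eq:pathwise}
(R-x)^+-\sum_i(C_iR_i-x)^+=\Big(Q+\sum_i(C_iR_i\wedge x)-x\Big)^+.
\end{equation}
Taking expectations gives the identity. The inequality is Jensen's inequality given $\cF$, since $Q+\sum_i\EF[C_iR_i\wedge x]=D-J_x$. The last claim is clear on dividing \eqref{eq:pathwise} by $x$.
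\end{proof}

\subsection{Necessity of Breiman's condition}

\begin{thm}\label{T.Necessity}
Let $\rho_\alpha<1$ and $\Fb\in\RV_{-\alpha}$. Any two of the following statements imply the third:
\begin{enumerate}
\item[(i)] $P(Q+mZ_N>x)\sim\Fb(x)$;
\item[(ii)] $P(R>x)\sim\Fb(x)/(1-\rho_\alpha)$;
\item[(iii)] Breiman's condition \eqref{eq:Breiman} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (i) and (ii) implies $P(Z_N>x)=O(\Fb(x))$. For (i) this holds because $mZ_N\leq D$. For (ii), put $c=E[R\wedge1]$. The variable $\sum_iC_i(R_i\wedge1)$ is at most $Z_N$ and has conditional mean $cZ_N$, so $\PF(R\geq cZ_N/2)\geq c/2$. Hence, under (iii), Theorem \ref{T.OneTail} with $s=\beta=1$ shows that (i) and (ii) are equivalent.

Now assume (i) and (ii). By Lemma \ref{L.Identity},
$$I(x)\geq E[(D-x)\vee J_x]\geq E[(D-x)^+]+E[J_x;D\leq x].$$
Since $E[(D-x)^+]\sim(1-\rho_\alpha)I(x)$, we get $\limsup E[J_x;D\leq x]/I(x)\leq\rho_\alpha$. The lemmas of Fatou and Scheff\'e then give
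\begin{equation}\label{eq:L1}
E\Big[\sum_i\Big|\frac{C_iI(x/C_i)}{I(x)}1(D\leq x)-C_i^\alpha\Big|\Big]\to0.
\end{equation}
Fix $\delta>0$. On $\{\|C\|_\infty>\delta x\}$ we have $J_x\geq\delta xI(1/\delta)$, so \eqref{eq:L1} yields $P(\|C\|_\infty>\delta x,D\leq x)=o(\Fb(x))$. By (i), $\limsup P(\|C\|_\infty>x)/\Fb(x)\leq\delta^\alpha$. As $\delta$ is arbitrary, $P(\|C\|_\infty>x)=o(\Fb(x))$.

Next, $J_x\leq D$ always, and $J_x\leq I(1/\delta)D/m$ when $\|C\|_\infty\leq\delta x$. Thus, for any $b>1$,
$$E[J_x;D>x]\leq\frac{I(1/\delta)}{m}E[D;D>x]+bxP(\|C\|_\infty>\delta x)+E[D;D>bx].$$
Divide by $I(x)$ and let $x\to\infty$, then $\delta\downarrow0$ and $b\to\infty$. This shows that $E[J_x;D>x]=o(I(x))$, so the indicator can be removed from \eqref{eq:L1}. Finally, $t\Fb(t)\leq KI(t)$ for all $t>0$, which gives $\Fb(x/C_i)/\Fb(x)\leq KC_iI(x/C_i)/I(x)$ for $x\geq1$. The right side converges in $L^1$, so (iii) follows by the generalized dominated convergence theorem.
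\end{proof}

{\sc Remark:} If $N\equiv1$, $Q\equiv1$ and $P(C_1>x)\sim cx^{-\alpha}(\log x)^{-2}$, then (i) holds with $\Fb(x)\sim m^\alpha P(C_1>x)$, while (iii) fails by Lemma \ref{L.UI}(c). So the hypothesis $\rho_{\alpha+\epsilon}<\infty$ cannot simply be deleted from \eqref{eq:old}. The true asymptotics in this example are given in \cite{Kevei16,DD18}.

\subsection{The critical case}

Suppose now that
\begin{equation}\label{eq:critical}
\begin{gathered}
\rho_\alpha=1,\qquad\mu=E\Big[\sum_iC_i^\alpha\log C_i\Big]<\infty,\\
\text{and the law }\nu(\cdot)=E\Big[\sum_iC_i^\alpha1(\log C_i\in\cdot)\Big]\text{ is nonarithmetic.}
\end{gathered}
\end{equation}
Then Lemma \ref{L.Identity} is a renewal equation, as in the method of Goldie \cite{Goldie91} and its version for trees \cite{JO12}. The forcing term need not be integrable, but it is nonnegative, and this allows a converse. Let
$$H(x)=\alpha(\alpha-1)\int_0^xy^{\alpha-2}\psi(y)\,dy,$$
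which is positive and nondecreasing. The next two lemmas are proved in Section \ref{SS.Critical}.

\begin{lem}\label{L.Renewal}
Under \eqref{eq:critical}, $P(R>x)\in\RV_{-\alpha}$ if and only if $H$ is slowly varying. In that case $P(R>x)\sim H(x)x^{-\alpha}/(\alpha\mu)$ and $x^{\alpha-1}\psi(x)=o(H(x))$.
\end{lem}

\begin{lem}\label{L.H}
Suppose that $\rho_\alpha<\infty$ and $E[R^{\alpha-1}]<\infty$. For each $\epsilon>0$ there is a $K$ such that, for all $x>0$,
$$(1-\epsilon)E[D^\alpha;D\leq x]-K\leq H(x)\leq(1+\epsilon)E[D^\alpha;D\leq x]+\alpha x^{\alpha-1}E[D;D>x]+K.$$
\end{lem}

\begin{thm}\label{T.Critical}
Assume \eqref{eq:critical} and let $\ell(x)=E[((Q+mZ_N)\wedge x)^\alpha]$. Then $P(R>x)\in\RV_{-\alpha}$ if and only if $\ell$ is slowly varying. If $\ell$ is slowly varying and unbounded, then
$$P(R>x)\sim\frac{\ell(x)}{\alpha\mu}\,x^{-\alpha}.$$
If $\ell$ is bounded, then $x^\alpha P(R>x)\to H(\infty)/(\alpha\mu)\in(0,\infty)$.
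\end{thm}

{\sc Remark:} The bounded case is due to \cite{JO12}. For $N\equiv1$ and regularly varying $Q$, the formula in the unbounded case is that of \cite{DK20}. Slow variation of $\ell$ is weaker than regular variation of $P(D>x)$.

\begin{proof}[Proof of Theorem \ref{T.Critical}]
Let $\ell$ be slowly varying. Since $\ell(x)-\ell(x/2)\geq(1-2^{-\alpha})x^\alpha P(D>x)$, we have $x^\alpha P(D>x)=o(\ell(x))$. By Karamata's theorem, $x^{\alpha-1}E[D;D>x]=o(\ell(x))$. For $1\leq s<\alpha$ we have $E[D^s]<\infty$ and $\rho_s<1$, so $E[R^{\alpha-1}]<\infty$ by Lemma \ref{L.Moments}(c). Lemma \ref{L.H} now shows that $H\sim\ell$ if $\ell$ is unbounded, and that $H$ is bounded otherwise. In both cases $H$ is slowly varying, and Lemma \ref{L.Renewal} applies.

Conversely, let $P(R>x)\in\RV_{-\alpha}$. We may assume that $\ell$ is unbounded. Put $c=E[R\wedge1]/m$. Then $J_x\leq(1-c)mZ_N+m\sum_iC_i1(C_i>x)$, so by Lemmas \ref{L.Identity} and \ref{L.Renewal},
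$$x^{\alpha-1}E[(cD-x)^+]\leq x^{\alpha-1}\psi(x)+mE\Big[\sum_iC_i^\alpha1(C_i>x)\Big]=o(H(x)).$$
As $H$ is slowly varying, it follows that $x^{\alpha-1}E[D;D>x]=o(H(x))$. Lemma \ref{L.H} then gives $H(x)\sim E[D^\alpha;D\leq x]\sim\ell(x)$, so $\ell$ is slowly varying.
\end{proof}

Under the moment condition on the weights used in \cite{O12}, these results describe all the ways in which $R$ can be regularly varying.

\begin{cor}\label{C.Class}
Let $Q,C_i\geq0$, $P(Q>0)>0$, $\alpha>1$ and $\rho_{\alpha+\epsilon}<\infty$ for some $\epsilon>0$. If $\rho_\alpha=1$, let $\nu$ be nonarithmetic. Define $R\in[0,\infty]$ by \eqref{eq:R}. Then $P(R>x)\in\RV_{-\alpha}$ if and only if $E[Q]<\infty$, $\rho<1$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\rho_\alpha<1$ and $P(Q+mZ_N>x)\in\RV_{-\alpha}$;
\item[(b)] $\rho_\alpha=1$ and $E[((Q+mZ_N)\wedge x)^\alpha]$ is slowly varying.
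\end{enumerate}
\end{cor}

\begin{proof}
If $P(R>x)\in\RV_{-\alpha}$, then $E[R]=E[Q]\sum_n\rho^n$ is finite, so $E[Q]<\infty$ and $\rho<1$. Also, $I(x)\geq E[J_x]$ and Fatou's lemma give $\rho_\alpha\leq1$. Since $\rho+\rho_{\alpha+\epsilon}<\infty$, condition \eqref{eq:Breiman} holds for every $\Fb\in\RV_{-\alpha}$, and $\mu<\infty$. Both implications now follow from Theorems \ref{T.Necessity} and \ref{T.Critical}.
\end{proof}

\section{Proofs}\label{S.Proofs}

\subsection{One iteration of the recursion}\label{SS.OneStep}

\begin{proof}[Proof of Lemma \ref{L.OneStep}]
Choose $\epsilon$ so that $P(|R|>1/\epsilon)\leq\eta$ and $e^{-1/(8\epsilon^2)}\leq\eta/4$. We use the bound $P(G>a+b)\leq e^{-b^2/2}P(G>a)$, valid for $a,b\geq0$. Define the events
$$\mathcal{G}=\{d_h\leq\eta',\ \|C\|_\infty\leq\epsilon h\},\qquad\mathcal{Q}=\{A\leq2h,\ B\leq\epsilon h\},$$
and note that $P(\mathcal{G}^c)+\eta'P(\mathcal{Q}^c)\leq e(x)$. On $\mathcal{G}\cap\mathcal{Q}^c$ we use only
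\begin{equation}\label{eq:close}
\PF(Y>x+h)-\eta'\leq\PF(R>x)\leq\PF(Y>x-h)+\eta'.
\end{equation}
On $\mathcal{G}\cap\mathcal{Q}$ we have $\PF(|C_iR_i|>h)\leq\eta$ for every $i$, and
$$\PF(|R-A|>h)\leq\PF(|Y-A|>h/2)+2\eta'\leq\eta.$$
So Lemma \ref{L.Sums} applies conditionally on $\cF$, with $c=A$. Its part (a) gives, on $\mathcal{G}\cap\mathcal{Q}$,
$$\PF(R>x)\leq\sum_i\PF(C_iR_i>x-6h)+2\eta\PF(R>h).$$
Taking expectations proves \eqref{eq:upper}.

For \eqref{eq:lower}, let
$$\mathcal{H}_x=\mathcal{G}\cap\mathcal{Q}\cap\Big\{A\geq-h,\ \sum_i\PF(|C_iR_i|>h)\leq\eta\Big\}.$$
As $x\to\infty$ we have $d_h\to0$ a.s., and the sum in this definition is at most $Kh^{-\beta}\sum_i|C_i|^\beta$. Hence $P(\mathcal{H}_x)\to1$. By Lemma \ref{L.Sums}(b),
$$P(R>x,\mathcal{H}_x)\geq(1-3\eta)\sum_iP(C_iR_i>x+3h,\mathcal{H}_x).$$
On $\mathcal{Q}$, the Gaussian bound gives $\PF(Y>x+h)\leq\PF(Y>3h)\leq\eta\PF(Y>h)$. Together with \eqref{eq:close}, this yields
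$$P(R>x,\mathcal{G}\cap\mathcal{Q}^c)\geq P(Y>x+h)-\eta P(Y>h)-e(x).$$
The events $\mathcal{H}_x$ and $\mathcal{G}\cap\mathcal{Q}^c$ are disjoint, so we may add the last two displays.
\end{proof}

\subsection{The bound on the tail}\label{SS.Bound}

Let $\kappa=\rho_\alpha\vee\rho_\gamma<1$. The following estimates hold for each of the two terms of $w_\theta$, and therefore uniformly in $\theta$. For $0<\delta\leq1$ and $P(\mathcal{E}_x)\to0$,
\begin{equation}\label{eq:w}
\begin{gathered}
w_\theta(\delta x)\leq(\delta^{-\alpha}+o(1))w_\theta(x),\qquad
E\Big[\sum_iw_\theta(x/|C_i|)\Big]\leq(\kappa+o(1))w_\theta(x),\\
E\Big[\sum_iw_\theta(x/|C_i|);\mathcal{E}_x\Big]=o(w_\theta(x)).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{P.Bound}]
Suppose that $P(Y^*>x)=O(\Fb(x))$. By the symmetry of $G$, we have $P(A^*>x)\leq2P(Y^*>x)$. In the two-sided setting we also have $P(B>x)\leq P(|Y|>x)/P(G>1)$. So in both settings $P(A^*>x)+P(B>x)=O(\Fb(x))$.

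Choose $\delta$ and then $\eta$ so small that $\kappa(1-6\delta)^{-\alpha}+2\eta\delta^{-\alpha}<1$, and fix $\eta'$. Apply \eqref{eq:upper}, adding the inequality for $-R$ in the two-sided setting. By \eqref{eq:admissible}, \eqref{eq:w} and Lemma \ref{L.UI}(c),
$$P(R^*>x)\leq\Big(K+M_\theta\big\{\kappa(1-6\delta)^{-\alpha}+2\eta\delta^{-\alpha}+o(1)\big\}\Big)w_\theta(x)$$
for large $x$, uniformly in $\theta$. Thus there are $\kappa'<1$, $K$ and $x_0$, none depending on $\theta$, such that $P(R^*>x)\leq(K+\kappa'M_\theta)w_\theta(x)$ for $x\geq x_0$. For $x<x_0$ we have $P(R^*>x)\leq w_\theta(x)/\Fb(x_0)$. Since $M_\theta$ is finite, it follows that
$$M_\theta\leq\frac{K}{1-\kappa'}\vee\frac{1}{\Fb(x_0)}.$$
Letting $\theta\downarrow0$ gives $P(R^*>x)=O(\Fb(x))$.

Conversely, suppose that $P(R^*>x)=O(\Fb(x))$, so that $P(d_x>1/20)=o(\Fb(x))$. On $\{d_x\leq1/20\}$, the inequality $A^*>2x$ implies $\PF(R^*>x)\geq1/2-1/20$, and $B>2x$ implies $\PF(|R|>x)\geq P(G>1)-1/20>1/10$. Hence $P(A^*>x)+P(B>x)=O(\Fb(x))$ in both settings. By \eqref{eq:Potter},
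$$P(Y^*>2x)\leq P(A^*>x)+KE[\Fb(x/|G|)]=O(\Fb(x)).\qedhere$$
\end{proof}

\subsection{Admissibility of $Y$}\label{SS.Adm}

\begin{proof}[Proof of Theorems \ref{T.Main}, \ref{T.OneTail} and \ref{T.Boundary}(c)]
We may assume that one side of the claimed equivalence holds, and we must check \eqref{eq:admissible}. Unless stated otherwise, $\gamma=\beta$.

\emph{Step 1: the case $Y=D+\sigma\|C\|_2G$.} Here $R-D=\sum_iC_i(R_i-m)$, and we may take $\sigma>0$. Work on $\{\|C\|_\infty\leq\epsilon x\}$. If $\|C\|_2\leq\sqrt\epsilon x$, then both $(R-D)/x$ and $(Y-D)/x$ have conditional variance at most $\epsilon\sigma^2$. If $\|C\|_2>\sqrt\epsilon x$, then $\|C\|_\infty/\|C\|_2\leq\sqrt\epsilon$. In that case Lindeberg's theorem shows that the Kolmogorov distance between the two conditional laws tends to zero with $\epsilon$, uniformly in the weights. So for each $\eta$ there is an $\epsilon$ with $\{d_x>\eta\}\subset\{\|C\|_\infty>\epsilon x\}$. By Lemma \ref{L.UI}(c), $P(d_x>\eta)=o(\Fb(x))$.

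\emph{Step 2: a deviation bound for the other cases.} Define $X$ and $\phi$ as follows:
$$\begin{array}{lll}
Y=Q:& X=R,&\phi(u)=|u|\wedge1;\\
Y=D:& X=R-m,&\phi(u)=u^2\wedge|u|;\\
Y\text{ as in Theorem \ref{T.Boundary}(c)}:\quad& X=R,\qquad&\phi(u)=u^2\wedge1.
\end{array}$$
Let $X_i$ be the copy of $X$ formed from $R_i$, and put
$$\xi_i=C_iX_i,\qquad\lambda(t)=E[\phi(X/t)],\qquad\Lambda_x=\sum_i\lambda(x/|C_i|).$$
We claim that
\begin{equation}\label{eq:deviation}
\PF(|R-Y|>2x)\leq2\Lambda_x\qquad\text{on }\{\Lambda_x\leq1\}.
\end{equation}
In the first case this follows from the subadditivity of $\phi$. In the second, split $\xi_i$ according to whether $|\xi_i|\leq x$, center both parts, and apply Chebyshev's inequality to the small parts and Markov's to the large ones. In the third, $\sum_i\xi_i$ differs from $\sum_i\EF[\xi_i;|\xi_i|\leq x]$ by more than $x$ with conditional probability at most $\Lambda_x$. Also $\Lambda_x\leq1$ forces $\tau\leq x$, and
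$$\sum_i\EF[|\xi_i|;\tau<|\xi_i|\leq x]\leq x\sum_i\PF(|\xi_i|>\tau)\leq x.$$
This proves \eqref{eq:deviation}. It follows that $\{d_x>2\epsilon\}\subset\{\Lambda_{\epsilon x}>\epsilon\}$ for $\epsilon\leq1$. So it is enough to bound $P(\Lambda_x>\epsilon)$ by the right side of \eqref{eq:admissible}.

\emph{Step 3: Theorem \ref{T.OneTail} with $s<2$.} We have $\phi(u)\leq|u|^s$, and $\phi(u)=o(|u|^s)$ as $u\to0$. By dominated convergence, $\lambda(t)=o(t^{-s})$ as $t\to\infty$. Given $\epsilon$ and $b$, there is therefore an $\epsilon'$ such that $\Lambda_x\leq\epsilon$ on $\{\|C\|_\infty\leq\epsilon'x,\ \|C\|_s\leq bx\}$. Hence $\limsup P(\Lambda_x>\epsilon)/\Fb(x)\leq Kb^{-\alpha}$, and we let $b\to\infty$.

\emph{Step 4: Theorem \ref{T.Main} with $\alpha<2$, and Theorem \ref{T.Boundary}(c).} If $1<\alpha<2$, take $\gamma\in(1,\alpha)$. Then $E[|R|^\gamma]<\infty$, either directly or by Lemma \ref{L.Moments}(a), depending on which side of the equivalence is assumed. In each of the three cases $\phi(u)=|u|^p\wedge|u|^q$ with $q<\gamma\leq\alpha<p$. We have $P(|X|>y)\leq K(1+M_\theta)w_\theta(y)$ for all $y>0$, so \eqref{eq:Potter} gives
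$$\lambda(t)=\int_0^\infty P(|X|>ut)\,d\phi(u)\leq K(1+M_\theta)w_\theta(t),\qquad t\geq1,$$
with $K$ independent of $\theta$. By Markov's inequality,
$$P(\Lambda_x>\epsilon)\leq P(\|C\|_\infty>x)+\frac{K(1+M_\theta)}{\epsilon}E\Big[\sum_iw_\theta(x/|C_i|);\Lambda_x>\epsilon\Big].$$
Since $\phi(u)\leq|u|^\gamma$, we have $E[\Lambda_x]\leq Kx^{-\gamma}$, and so $P(\Lambda_x>\epsilon)\to0$. Lemma \ref{L.UI}(c) and \eqref{eq:w} now give the required bound.
\end{proof}

\subsection{Infinite moments at $\alpha=1$ and $\alpha=2$}\label{SS.Boundary}

\begin{proof}[Proof of Theorem \ref{T.Boundary}(a) and (b)]
Let $X=R-m$ in (a) and $X=R$ in (b), so that $X=\zeta+\sum_iC_iX_i$. Note that $\beta<\alpha$ in both cases. The function $\Sigma_t=t^{-\alpha}\sum_i|C_i|^\alpha v(t/|C_i|)$ is continuous, nonincreasing, and at most $Kt^{-\beta}\sum_i|C_i|^\beta$. Hence $T$ is finite, and $\Sigma_T=1$ if $T>0$.

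For a variable $\xi$, let $v_\xi(t)=E[|\xi|^\alpha\wedge t^\alpha]$. Let $u_\xi(s)=1-E[e^{\mathrm{i}s\xi}]$ in (a), and $u_\xi(s)=1-E[e^{-s\xi}]$, $s>0$, in (b). We use the following classical fact, for centered $\xi$ in (a) and nonnegative $\xi$ in (b); see \cite[Section XVII.5]{Feller} and \cite[Corollary 8.1.7]{BGT}. The function $v_\xi$ is slowly varying if and only if $u_\xi(s)\sim|s|^\alpha L(1/|s|)/\alpha$ as $s\to0$ for some slowly varying $L$, and then $L\sim v_\xi$. In that case Potter's bounds give
\begin{equation}\label{eq:dom}
c^\alpha v_\xi(t/c)\leq K(c^\alpha+c^\beta)v_\xi(t),\qquad t\geq1,\ c>0,
\end{equation}
and $|u_\xi(s)|\leq K|s|^\alpha v_\xi(1/|s|)$ for all $s\neq0$. Put $g(s)=|s|^\alpha v(1/|s|)/\alpha$.

\emph{Step 1: if $P(|R|>x)$ or $P(|Y|>x)$ belongs to $\RV_{-\alpha}$, then $v$ is slowly varying and $u_X\sim g$ at zero.} Expanding the product $\prod_i(1-u_X(sC_i))$ telescopically, we find that
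\begin{equation}\label{eq:transform}
u_X(s)=u_\zeta(s)+E\Big[\sum_i\chi_i(s)u_X(sC_i)\Big],
\end{equation}
where $|\chi_i(s)|\leq1$ and $\chi_i(s)\to1$ a.s.\ as $s\to0$. If $P(|R|>x)\in\RV_{-\alpha}$, then $v_X$ is slowly varying. By \eqref{eq:dom} and dominated convergence, \eqref{eq:transform} gives $u_\zeta\sim(1-\rho_\alpha)u_X$, and the claim follows.

Suppose instead that $P(|Y|>x)\in\RV_{-\alpha}$. Then $v_Y$ is slowly varying. We have $v_\zeta\leq Kv_Y$, because $P(|D|>y)\leq2P(|Y|>y)$ in (a) and $Q\leq Y$ in (b). In particular $v_Y$ is unbounded. For $t\geq1$, the definition of $T$ and \eqref{eq:dom} give
$$(T\wedge t)^\alpha\leq\sum_i|C_i|^\alpha v(t/|C_i|)\leq Kv_Y(t)\sum_i(|C_i|^\alpha+|C_i|^\beta).$$
So $v_T=o(v_Y)$ by dominated convergence, and also $v_{TG}\leq E[G^2\vee1]v_T=o(v_Y)$. By Minkowski's inequality, $v_\zeta\sim v_Y$. Thus $v$ is slowly varying and $u_\zeta\sim(1-\rho_\alpha)g$.

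Now iterate \eqref{eq:transform}. Since $|u_X(s)|\leq K|s|^\beta$ and $\rho_\beta<1$, the remainder vanishes, and by \eqref{eq:dom},
$$|u_X(s)|\leq\sum_{\bf i}E[|u_\zeta(s\Pi_{\bf i})|]\leq Kg(s),\qquad 0<|s|\leq1.$$
Hence $f=u_X/g-1$ is bounded. Dividing \eqref{eq:transform} by $g(s)$ gives $f(s)=E[\sum_i|C_i|^\alpha f(sC_i)]+o(1)$. Therefore $\limsup_{s\to0}|f(s)|\leq\rho_\alpha\limsup_{s\to0}|f(s)|$, so $f(s)\to0$.

\emph{Step 2: admissibility.} Work on $\{\|C\|_\infty\leq\epsilon x\}$ and let $\epsilon\downarrow0$. By Step 1, for fixed $s\neq0$ and uniformly in $t\geq\sqrt\epsilon x$ and in the weights,
$$u_X(sC_i/t)=(1+o(1))\,|s|^\alpha g(C_i/t)=o(1),\qquad\text{while}\qquad\sum_ig(C_i/t)=\Sigma_t/\alpha.$$
If $T>\sqrt\epsilon x$, take $t=T$. The conditional transform of $\sum_iC_iX_i/T$ then tends to $e^{-|s|^\alpha/\alpha}$, which is the transform of $G$ in (a) and of the constant $1$ in (b). If $T\leq\sqrt\epsilon x$, Potter's bounds give $\Sigma_x\leq K\epsilon^{1/4}\Sigma_{\sqrt\epsilon x}\leq K\epsilon^{1/4}$. Then $\sum_iC_iX_i/x$ and $T/x$ both tend to zero in conditional probability.

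In (a) it follows, as in Step 1 of Section \ref{SS.Adm}, that $P(d_x>\eta)=o(\Fb(x))$. In (b) it follows that, given $\eta$ and $b$, we have $d_x\leq\eta$ on $\{\|C\|_\infty\leq\epsilon x,\ T\leq bx\}$ for small $\epsilon$. Moreover $P(T>x)=O(\Fb(x))$. If the tail of $Y$ is given, this holds because $T\leq Y$. If the tail of $R$ is given, it holds because $\PF(R>x/2)\geq1/2$ on $\{T>x,\ \|C\|_\infty\leq\epsilon x\}$ for small $\epsilon$. Hence $\limsup P(d_x>\eta)/\Fb(x)\leq K/b$, and we let $b\to\infty$.
\end{proof}

\subsection{Estimates for the critical case}\label{SS.Critical}

\begin{proof}[Proof of Lemma \ref{L.Renewal}]
Let $U=\sum_{n\geq0}\nu^{*n}$. Since $\int e^{-(\alpha-1)s}\nu(ds)=\rho<1$, we have $\mu>0$ and
\begin{equation}\label{eq:Uleft}
\int e^{-(\alpha-1)s}U(ds)<\infty.
\end{equation}
Blackwell's theorem \cite[Section XI.9]{Feller} states that $U((s,s+h])\to h/\mu$ as $s\to\infty$. Put
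$$f(t)=e^{(\alpha-1)t}I(e^t),\qquad z(t)=e^{(\alpha-1)t}\psi(e^t),\qquad\Phi(t)=\int_{-\infty}^tz(s)\,ds=\frac{H(e^t)}{\alpha(\alpha-1)}.$$
Lemma \ref{L.Identity} says that $f=z+f*\nu$ and that $e^{-\alpha t}z(t)$ is nonincreasing. As $f*\nu^{*n}(t)\leq me^{(\alpha-1)t}\rho^n\to0$, we have $f=z*U$.

We make two observations. First, fix $s_0$ and $h>0$, and let $U_j=U((s_0+jh,s_0+(j+1)h])$ for $j\geq0$. On each of these intervals, compare $z(t-s)$ with the average of $z$ over an adjacent interval of length $h$. This gives
\begin{equation}\label{eq:cells}
e^{-2\alpha h}\frac{\inf_jU_j}{h}\Phi(t-s_0+h)\leq\int_{(s_0,\infty)}z(t-s)U(ds)\leq e^{2\alpha h}\frac{\sup_jU_j}{h}\Phi(t-s_0-h).
\end{equation}
Second, if $g(\log x)$ is slowly varying and $z=o(g)$, then Potter's bounds and \eqref{eq:Uleft} give
\begin{equation}\label{eq:rest}
\int_{(-\infty,s_0]}z(t-s)U(ds)=o(g(t)),\qquad t\to\infty.
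\end{equation}

Suppose that $H$ is slowly varying. Then $z(t)\leq e^\alpha(\Phi(t)-\Phi(t-1))=o(\Phi(t))$. Use \eqref{eq:cells}, and \eqref{eq:rest} with $g=\Phi$. Letting $t\to\infty$, $s_0\to\infty$ and $h\downarrow0$ in turn, we get $f\sim\Phi/\mu$. The monotone density theorem gives the stated asymptotics.

Conversely, suppose that $P(R>x)\in\RV_{-\alpha}$, so that $f(\log x)$ is slowly varying. By Fatou's lemma, $\liminf f*\nu(t)/f(t)\geq1$, which means that $z=o(f)$. Take $s_0=0$ and $h=1$ in \eqref{eq:cells}, and $g=f$ in \eqref{eq:rest}. We obtain $f\leq K\Phi+o(f)$, and hence $z=o(\Phi)$. So $\Phi(t+1)\sim\Phi(t)$, and $H$ is slowly varying.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.H}]
Write $\xi_i=C_iR_i$. Then $H(x)=E[\Delta_x]$, where
$$\Delta_x=\alpha(\alpha-1)\int_0^x\Big(Q+\sum_i(\xi_i\wedge y)-y\Big)^+y^{\alpha-2}\,dy.$$

For the lower bound, let $D\leq x$. If $\|C\|_\infty>\epsilon^2D$, then $D^\alpha\leq\epsilon^{-2\alpha}\sum_iC_i^\alpha$, and this case contributes only a constant to $E[D^\alpha;D\le x]$. Otherwise $J_y\leq I(1/\epsilon)D/m$ for $y\geq\epsilon D$, and Jensen's inequality gives
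$$\EF[\Delta_x]\geq\alpha(\alpha-1)\int_{\epsilon D}^D\big((1-I(1/\epsilon)/m)D-y\big)^+y^{\alpha-2}\,dy=c(\epsilon)D^\alpha,$$
where $c(\epsilon)\to1$ as $\epsilon\downarrow0$.

For the upper bound, use $\Delta_x\leq\alpha x^{\alpha-1}R$ on $\{D>x\}$. On $\{D\leq x\}$ use $\Delta_x\leq\Delta_\infty=R^\alpha-\sum_i\xi_i^\alpha$, where the equality comes from \eqref{eq:pathwise}. It remains to show that, for $1<p\leq\alpha$ and every $\epsilon>0$,
\begin{equation}\label{eq:power}
\EF\Big[R^p-\sum_i\xi_i^p\Big]\leq(1+\epsilon)D^p+K\sum_iC_i^p.
\end{equation}
Let $S_i=R-\xi_i$, which is independent of $\xi_i$ given $\cF$. We have
$$R^p-\sum_i\xi_i^p=QR^{p-1}+\sum_i\xi_i\big((S_i+\xi_i)^{p-1}-\xi_i^{p-1}\big).$$
If $p\leq2$, the last factor is at most $S_i^{p-1}$, and Jensen's inequality bounds the left side of \eqref{eq:power} by $D^p$.

If $p>2$, we use induction on $\lceil p\rceil$ and the elementary inequality $(s+u)^{p-1}-u^{p-1}\leq(1+\epsilon)s^{p-1}+Ksu^{p-2}$ for $s,u\geq0$. Since $E[R^{p-1}]<\infty$, the left side of \eqref{eq:power} is at most
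$$(1+\epsilon)D\,\EF[R^{p-1}]+KD\sum_iC_i^{p-1}\leq(1+\epsilon)^2D^p+KD\sum_iC_i^{p-1},$$
where the second step is \eqref{eq:power} for $p-1$. Finally, for any $\delta>0$, separating the weights below and above $\delta D$ and using $mZ_N\leq D$ gives
$$D\sum_iC_i^{p-1}\leq\delta^{p-2}D^p/m+\delta^{-1}\sum_iC_i^p.$$
Choosing $\delta$ small proves \eqref{eq:power}.
\end{proof}

\appendix
\section{An inequality for sums of independent variables}

The next lemma expresses the one-big-jump principle for a sum that is concentrated around a point. Part (a) is a one-sided variant of the inequality of Hoffmann-J{\o}rgensen \cite{HJ74}, and it rests on the same first passage argument.

\begin{lem}\label{L.Sums}
Let $\xi_1,\xi_2,\dots$ be independent, let $q\in\mathbb{R}$, and suppose that $S=q+\sum_i\xi_i$ converges a.s. Let $h>0$, $0<\eta<1/3$, $x>6h$ and $c\in\mathbb{R}$. Assume that $P(|S-c|>h)\leq\eta$ and that $P(|\xi_i|>h)\leq\eta$ for all $i$.
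\begin{enumerate}
\item[(a)] If $c\leq2h$, then $P(S>x)\leq\sum_iP(\xi_i>x-6h)+2\eta P(S>h)$.
\item[(b)] If $c\geq-h$ and $\sum_iP(|\xi_i|>h)\leq\eta$, then $P(S>x)\geq(1-3\eta)\sum_iP(\xi_i>x+3h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V_n=\sum_{i>n}\xi_i$. Since $V_n$ is independent of $S-V_n$, Fubini's theorem provides a number $a_n$ with $P(|V_n-a_n|>h)\leq\eta$. We may take $a_0=c-q$, and $a_n=0$ for all large $n$. With probability at least $1-3\eta>0$, each of $|V_{n-1}-a_{n-1}|$, $|V_n-a_n|$ and $|\xi_n|$ is at most $h$. Hence $|a_n-a_{n-1}|\leq3h$.

Put $S_n=S-V_n+a_n$, which is a function of $\xi_1,\dots,\xi_n$. Then $S_0=c\leq2h$ and $S_n\to S$. So $\tau=\inf\{n:S_n>2h\}$ is at least $1$, and it is finite on $\{S>x\}$. On the event $\{\tau=n,\ |V_n-a_n|\leq h\}$ we have
$$h<S=S_{n-1}+\xi_n+(a_n-a_{n-1})+(V_n-a_n)\leq\xi_n+6h.$$
The event $\{\tau=n\}$ is independent of $V_n$. The left inequality therefore gives $(1-\eta)P(\tau<\infty)\leq P(S>h)$, and the right one gives $P(S>x)\leq\sum_nP(\xi_n>x-6h)+\eta P(\tau<\infty)$. Combining the two proves (a).

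(b) The events
$$\{\xi_i>x+3h\}\cap\{S-\xi_i\geq-3h\}\cap\{|\xi_j|\leq h\text{ for all }j\neq i\},\qquad i\geq1,$$
are disjoint and contained in $\{S>x\}$. In each of them the first factor is independent of the other two. Since $P(S-\xi_i<-3h)\leq P(S<-2h)+P(\xi_i>h)\leq2\eta$, those two hold together with probability at least $1-3\eta$.
\end{proof}

\end{document}
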